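\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\ee}{{\rm e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[WR and the ergodic theorem]{Is the ergodic theorem enough to
analyse waste-recycling Monte Carlo?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Waste recycling (WR) puts the proposals rejected by a
Metropolis-Hastings chain back into the estimator. Delmas and Jourdain
embedded it in a family of control variate estimators, proved that these
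are consistent and asymptotically normal, and found one with least
asymptotic variance. We give a simpler proof of their theorem, under the
same hypotheses and for every initial distribution. It quotes no central
limit theorem, no law of large numbers for martingales and no result on
Harris chains. Asymptotic normality comes from Birkhoff's ergodic theorem
and a subadditivity inequality for characteristic functions. The variance
formula and its minimum come from Pythagoras' theorem.
\end{abstract}

\maketitle

\section{Introduction}

To approximate an integral $\langle\pi,f\rangle$, the Metropolis-Hastings
algorithm averages $f$ along a Markov chain $(X_k,k\geq0)$ which leaves
$\pi$ invariant. Each transition involves two draws: one or several states
are proposed, and then the next state is selected among these and the
current one. The states which are not selected play no part in the
average.

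The waste-recycling (WR) estimator, which goes back to Ceperley, Chester
and Kalos \cite{cck} and was advocated by Frenkel \cite{frenkel} for
multiple proposals, averages out the second draw. Delmas and Jourdain
\cite{dj} observed that this amounts to adding a control variate, which
belongs to a family indexed by a function $\beta$. Their main result,
Theorem 3.4 in \cite{dj}, gives consistency, asymptotic normality and the
asymptotic variance for the whole family, and shows that the solution $F$
of the Poisson equation is an optimal $\beta$. Their comparisons of WR
with the plain average are deduced from it.

The proof in \cite{dj} follows the martingale method of Gordin and
Lif\v{s}ic \cite{gl}. It computes a bracket, checks Lindeberg's condition
and calls on five limit theorems: the strong law and the central limit
theorem for martingales (1.3.15 and 2.1.9 in \cite{duflo}), and three
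results on Harris chains (17.1.6, 17.3.2 and 17.3.3 in \cite{mt}). For a
stationary chain, the usual shortcut is to quote the theorem of
Billingsley \cite{bil} and Ibragimov \cite{ibr} on stationary ergodic
martingale differences, as Brown, Rosenthal and Zhou \cite{brz} do for
ordinary averages. The analytic work then lies in the quoted theorem. Its
shortest proof known to us is in Varadhan \cite{var}, see also Wang
\cite{wang}. That proof telescopes a compensated characteristic function
step by step and bounds three error terms, one of which comes from
freezing the exponential at the start of blocks of fixed length. The
passage to an arbitrary initial distribution remains to be done
afterwards.

Our purpose is to prove the full theorem directly. Section \ref{sec:did}
explains the idea on a finite state space. The result is stated as Theorem
\ref{theo:main} and proved in Section \ref{sec:main}, where:
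\begin{itemize}
\item[-] consistency is an instance of the ergodic theorem (Lemma
  \ref{lem:erg}), and does not involve the Poisson equation;
\item[-] one orthogonal decomposition, equation \eqref{eq:pyth}, gives the
  variance formula, the optimal $\beta$ and the minimal variance together;
\item[-] the distance between the conditional characteristic function and
  the Gaussian one is subadditive in time (Lemma \ref{lem:sub}), so that
  one Taylor expansion, at a fixed time, replaces the bracket, Lindeberg's
  condition and the martingale central limit theorem itself.
\end{itemize}
Since the last estimate is conditional on $X_0$, it passes to every
initial distribution in a few lines. Section \ref{sec:rem} records which
hypotheses can be relaxed at no cost.

Several ingredients are borrowed. The martingale is that of \cite{dj}.
Lemma \ref{lem:erg} and its proof are classical, see Section 17.1 in
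\cite{mt}. Blocks of fixed length are taken from \cite{var}. The
subadditivity inequality is the telescoping bound for contractions which
Trotter \cite{trotter} used for independent summands, applied here to
Nagaev's Fourier kernels \cite{nagaev} on $L^1(\pi)$. The conclusion of
Lemma \ref{lem:sub} is a conditional central limit theorem, of the kind
obtained by Dedecker and Merlev\`ede \cite{dm} with Lindeberg's method.
Discarding the singular part of the law of $X_j$ is a standard device, see
Forr\'e \cite{forre} for a recent account. What we contribute is the short
proof obtained by combining them, which we have not seen elsewhere.

\section{Didactic version of the proof}
\label{sec:did}

This section is informal and is not used later. Take $E$ finite and a
single proposal: from $X_0$, a state $\tilde X_1$ is proposed and then
accepted with probability $\rho=\rho(X_0,\tilde X_1)$. Let $P$ be the
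transition matrix and let $F-PF=f-\langle\pi,f\rangle$.

\subsection{The variance}
The control variate attached to a function $\psi$ adds the term
$\rho\psi(\tilde X_1)+(1-\rho)\psi(X_0)-\psi(X_1)$ to $f(X_1)$, and WR is
the choice $\psi=f$. Put $g=F-\psi$. Up to a telescoping term, the error
made at the first step is
\[
D=\Big[\rho F(\tilde X_1)+(1-\rho)F(X_0)-PF(X_0)\Big]
+\big(\ind_{\{\text{accept}\}}-\rho\big)\big(g(\tilde X_1)-g(X_0)\big).
\]
The first term is the noise of the proposal, on which $\psi$ has no
effect. The second is the noise of the selection. It is orthogonal to the
first, and it vanishes for $\psi=F$.

\subsection{The Gaussian limit}
Let $\sigma^2$ be the stationary variance of $D$ and
$\lambda=\ee^{-s^2\sigma^2/2}$. If the successive errors were independent
with characteristic function $\varphi$, we would conclude from
$|\varphi(s)^n-\lambda^n|\leq n|\varphi(s)-\lambda|=n\,o(s^2)$, with $s$ of
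order $1/\sqrt n$. For a Markov chain the inequality survives, provided we
condition on $X_0$ and take norms in $L^1(\pi)$. The estimate $o(s^2)$ does
not, because the variance of one step depends on its starting point. But
the variance of $m$ steps is $m\sigma^2+o(m)$ by the ergodic theorem, so it
is enough to group the steps $m$ at a time.

\section{Main result and proof for general multi-proposal WR}
\label{sec:main}

We use the framework of \cite{dj}. Let $E$ be a measurable space whose
singletons are measurable, and $\pi$ a probability measure on $E$. The set
$\cp$ of finite subsets of $E$ carries the $\sigma$-field induced by the
maps $(x_1,\ldots,x_n)\mapsto\{x_1,\ldots,x_n\}$. Proposals are drawn from
a probability kernel $\cQ(x,dA)$ concentrated on the sets containing $x$.
The selection is made by a probability kernel
$\kappa_{x,A}(dy)=\kappa(x,A,dy)$, concentrated on $A$ when $x\in A$, such
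that
\begin{equation}
\label{eq:rev}
\pi(dx)\cQ(x,dA)\kappa(x,A,dy)=\pi(dy)\cQ(y,dA)\kappa(y,A,dx).
\end{equation}
In particular, $P(x,dy)=\int\cQ(x,dA)\kappa(x,A,dy)$ satisfies $\pi P=\pi$.

Let $(X_k,A_{k+1})_{k\geq0}$ be the coordinates on $(E\times\cp)^\N$, let
$\theta$ be the shift, and let $\cg_n$ be generated by
$X_0,A_1,X_1,\ldots,A_n,X_n$. Under $\P_\nu$, the variable $X_0$ has law
$\nu$, the set $A_{n+1}$ has law $\cQ(X_n,\cdot)$ given $\cg_n$, and
$X_{n+1}$ has law $\kappa_{X_n,A_{n+1}}$ given $\cg_n$ and $A_{n+1}$. We
write $\P_x$ when $\nu=\delta_x$. The Markov property reads
$\E_\nu[Z\circ\theta^n|\cg_n]=\E_{X_n}[Z]$, and $\theta$ preserves
$\P_\pi$. The chain $X$ is Harris recurrent if, from every starting point,
it a.s.\ visits infinitely often any given set of positive $\pi$-measure.

We write $\langle\mu,g\rangle$ and $\Var_\mu(g)$ for the mean and variance
of $g$ under $\mu$. For real measurable functions $f$ on $E$ and $\beta$ on
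$E\times\cp\times E$, put $\beta_{x,A}=\beta(x,A,\cdot)$ and
\[
\cI_n(f,\beta)=\frac1n\sum_{k=1}^n\Big(f(X_k)
+\langle\kappa_{X_{k-1},A_k},\beta_{X_{k-1},A_k}\rangle
-\beta(X_{k-1},A_k,X_k)\Big).
\]
The plain average corresponds to $\beta=0$ and WR to $\beta_{x,A}=f$. To
have functions defined everywhere, we set an integral against
$\kappa_{x,A}$ or $P(x,\cdot)$ to $0$ if it does not converge absolutely.
This does not affect $\cI_n(f,\beta)$, where the integrals are a.s.\ finite
sums.

\begin{theo}[Delmas and Jourdain]
\label{theo:main}
Let $X$ be Harris recurrent. Let $f,F\in L^2(\pi)$ satisfy
$F-PF=f-\langle\pi,f\rangle$, and let
$\int\pi(dx)\cQ(x,dA)\kappa(x,A,dy)\beta(x,A,y)^2<\infty$. Put
$\sigma(f)^2=\langle\pi,F^2-(PF)^2\rangle$. Then, for every initial
distribution $\nu$:
\begin{itemize}
\item[$(i)$] $\cI_n(f,\beta)$ converges $\P_\nu$-a.s.\ to
  $\langle\pi,f\rangle$.
\item[$(ii)$] Under $\P_\nu$, the law of
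  $\sqrt n\,(\cI_n(f,\beta)-\langle\pi,f\rangle)$ converges weakly to
  $\cn(0,\sigma(f,\beta)^2)$, where
\begin{equation}
\label{eq:var}
\sigma(f,\beta)^2=\sigma(f)^2+\int\pi(dx)\cQ(x,dA)
\left[\Var_{\kappa_{x,A}}(\beta_{x,A}-F)-\Var_{\kappa_{x,A}}(F)\right].
\end{equation}
\item[$(iii)$] The choice $\beta_{x,A}=F$ minimizes $\sigma(f,\beta)^2$.
  The minimum is at most $\sigma(f)^2$ and equals
\begin{equation}
\label{eq:min}
\int\pi(dx)\left(\int\cQ(x,dA)\langle\kappa_{x,A},F\rangle^2
-\Big(\int\cQ(x,dA)\langle\kappa_{x,A},F\rangle\Big)^2\right).
\end{equation}
\end{itemize}
\end{theo}

For a random variable $Z$, put $S_n(Z)=\sum_{k=0}^{n-1}Z\circ\theta^k$.
Besides basic measure theory, we quote three textbook facts, see
\cite{durrett}.
\begin{itemize}
\item[-] Birkhoff's theorem: if $\theta$ preserves $\P$ and every event
  $B=\theta^{-1}B$ has probability $0$ or $1$, then $S_n(Z)/n\to\E[Z]$
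  a.s.\ and in $L^1$ for every integrable $Z$.
\item[-] L\'evy's zero-one law: $\P(B|\cg_n)\to\ind_B$ a.s.\ for every $B$
  in the $\sigma$-field generated by the filtration $(\cg_n)$.
\item[-] L\'evy's continuity theorem: probability measures on $\R$ converge
  weakly to a probability measure $\mu$ if their characteristic functions
  converge pointwise to that of $\mu$.
\end{itemize}
The proof uses Lemmas \ref{lem:erg} and \ref{lem:sub}, which are
established right after it.

\begin{proof}
\emph{Part $(i)$.} We have $\cI_n(f,\beta)-\langle\pi,f\rangle=S_n(Y)/n$
with
\[
Y=f(X_1)-\langle\pi,f\rangle
+\langle\kappa_{X_0,A_1},\beta_{X_0,A_1}\rangle-\beta(X_0,A_1,X_1).
\]
As $\E_\pi[Y]=0$, Lemma \ref{lem:erg} gives $(i)$.

\smallskip
\emph{The variance and part $(iii)$.} Let $D=U+V$, where
\begin{align*}
U&=\langle\kappa_{X_0,A_1},F\rangle-PF(X_0),\\
V&=(F-\beta_{X_0,A_1})(X_1)
-\langle\kappa_{X_0,A_1},F-\beta_{X_0,A_1}\rangle.
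\end{align*}
Both are in $L^2(\P_\pi)$ by Jensen's inequality, and
$\E_\pi[U|X_0]=\E_\pi[V|X_0,A_1]=0$. Hence $\E_\pi[D|X_0]=0$ and, $U$ being
a function of $(X_0,A_1)$,
\begin{equation}
\label{eq:pyth}
\sigma^2:=\E_\pi[D^2]=\E_\pi[U^2]
+\int\pi(dx)\cQ(x,dA)\,\Var_{\kappa_{x,A}}(\beta_{x,A}-F).
\end{equation}
The term $\E_\pi[U^2]$ is the quantity \eqref{eq:min} and does not depend
on $\beta$. For $\beta=0$ we have $D=F(X_1)-PF(X_0)$, whose second moment
is $\sigma(f)^2$. Subtracting this case from \eqref{eq:pyth} shows that
$\sigma^2$ is the right-hand side of \eqref{eq:var}. The integral in
\eqref{eq:pyth} is non-negative and vanishes for $\beta_{x,A}=F$, which
gives $(iii)$.

\smallskip
\emph{Part $(ii)$.} By the Poisson equation, $Y=D+PF(X_0)-PF(X_1)$ holds
$\P_\pi$-a.s., so $\E_\pi|S_k(Y)-S_k(D)|\leq2\langle\pi,|F|\rangle$ for all
$k$. Fix $t\in\R$ and $j\geq0$. For $n>j$, put $s=t/\sqrt n$,
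$c=\ee^{-t^2\sigma^2/2}$ and $u_n(x)=|\E_x[\ee^{isS_{n-j}(Y)}]-c|\leq2$. By
Lemma \ref{lem:sub}, and with its notation,
\begin{equation}
\label{eq:un}
\langle\pi,u_n\rangle\leq2|s|\langle\pi,|F|\rangle+\eps_{n-j}(s)
+\big|\ee^{-(n-j)s^2\sigma^2/2}-c\big|\xrightarrow[n\to\infty]{}0.
\end{equation}
Since $S_n(Y)=S_j(Y)+S_{n-j}(Y)\circ\theta^j$, the Markov property gives
\[
\big|\E_\nu[\ee^{isS_n(Y)}]-c\big|
\leq\E_\nu\big|\ee^{isS_j(Y)}-1\big|+\langle\nu P^j,u_n\rangle.
\]
The first term on the right tends to $0$ by dominated convergence. For the
second, choose one $\pi$-null set $N$ which carries the singular parts,
with respect to $\pi$, of all the measures $\nu,\nu P,\nu P^2,\ldots$
Outside $N$, the measure $\nu P^j$ has a density $r$, and
$\langle\pi,ru_n\rangle\to0$ because $u_n$ is bounded and tends to $0$ in
$\pi$-probability by \eqref{eq:un}. Therefore
\[
\limsup_{n\to\infty}\big|\E_\nu[\ee^{itS_n(Y)/\sqrt n}]-c\big|
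\leq2\,\P_\nu(X_j\in N)\qquad\text{for all }j\geq0.
\]
By Lemma \ref{lem:erg} for $\ind_N(X_0)$ and dominated convergence, the
Ces\`aro means in $j$ of the right-hand side tend to $2\pi(N)=0$. So the
left-hand side is $0$, and the continuity theorem gives $(ii)$.
\end{proof}

In both lemmas, $X$ is assumed Harris recurrent.

\begin{lem}
\label{lem:erg}
If $Z$ is real valued and $\P_\pi$-integrable, then $S_n(Z)/n\to\E_\pi[Z]$
in $L^1(\P_\pi)$, and $\P_\nu$-a.s.\ for every $\nu$.
\end{lem}

\begin{proof}
Let $B=\theta^{-1}B$ be an event, $h(x)=\P_x(B)$ and
$p=\langle\pi,h\rangle=\P_\pi(B)$. Then
$h(X_n)=\P_\nu(B|\cg_n)\to\ind_B$, $\P_\nu$-a.s. The sets $\{h\leq p\}$ and
$\{h\geq p\}$ have positive $\pi$-measure, so both are visited infinitely
often, and the limit must be $p$. Thus $\P_\nu(B)=\P_\pi(B)\in\{0,1\}$.
Birkhoff's theorem now gives the convergence under $\P_\pi$. The event
$\{S_n(Z)/n\to\E_\pi[Z]\}$ is invariant, so it has probability $1$ under
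$\P_\nu$ as well.
\end{proof}

\begin{lem}
\label{lem:sub}
Let $D$ be real valued and $\cg_1$-measurable, with
$\sigma^2=\E_\pi[D^2]<\infty$ and $\E_\pi[D|X_0]=0$. Put $M_k=S_k(D)$ and
\[
\eps_k(s)=\int\pi(dx)\,
\Big|\E_x\big[\ee^{isM_k}\big]-\ee^{-ks^2\sigma^2/2}\Big|.
\]
Then $\lim_{n\to\infty}\max_{k\leq n}\eps_k(t/\sqrt n)=0$ for every
$t\in\R$.
\end{lem}

\begin{proof}
Write $\varphi_k(x)=\E_x[\ee^{isM_k}]$ and $\lambda=\ee^{-s^2\sigma^2/2}$.
By the Markov property,
\[
\varphi_{k+l}(x)-\lambda^{k+l}
=\E_x\Big[\ee^{isM_k}\big(\varphi_l(X_k)-\lambda^l\big)\Big]
+\lambda^l\big(\varphi_k(x)-\lambda^k\big).
\]
Taking moduli and integrating against the invariant measure $\pi$, we get
$\eps_{k+l}\leq\eps_k+\eps_l$. Euclidean division of $k$ by any $m\geq1$
then gives
\begin{equation}
\label{eq:block}
\max_{k\leq n}\eps_k(s)\leq\frac nm\,\eps_m(s)+m\,\eps_1(s).
\end{equation}

Fix $m$ and let $s\to0$. As $|\ee^{iv}-1-iv|\leq v^2/2$ for real $v$,
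dominated convergence shows that $s^{-2}(\ee^{isM_m}-1-isM_m)\to-M_m^2/2$
in $L^1(\P_\pi)$. Also $s^{-2}(\lambda^m-1)\to-m\sigma^2/2$. Since
$\E_\pi[D\circ\theta^k|\cg_k]=0$ for all $k$, we have $\E_\pi[M_m|X_0]=0$
and $\E_\pi[M_m^2|X_0]=\E_\pi[S_m(D^2)|X_0]$. Conditioning on $X_0$ thus
yields
\[
\lim_{s\to0}\frac{\eps_m(s)}{s^2}
=\frac12\,\E_\pi\Big|\E_\pi\big[S_m(D^2)-m\sigma^2\,\big|\,X_0\big]\Big|
\leq\frac12\,\E_\pi\big|S_m(D^2)-m\sigma^2\big|.
\]
In particular $\eps_1(s)\to0$. With $s=t/\sqrt n$ in \eqref{eq:block}, we
obtain
\[
\limsup_{n\to\infty}\,\max_{k\leq n}\eps_k(t/\sqrt n)
\leq\frac{t^2}2\,\E_\pi\Big|\frac{S_m(D^2)}m-\sigma^2\Big|,
\]
and this bound tends to $0$ as $m\to\infty$ by Lemma \ref{lem:erg}.
\end{proof}

\section{Other remarks}
\label{sec:rem}

\subsection{About the hypotheses on the chain}
The proof covers periodic chains and the degenerate case
$\sigma(f,\beta)=0$. Condition \eqref{eq:rev} enters only through
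$\pi P=\pi$, so reversibility can be dropped. The Poisson equation is only
needed $\pi$-a.e., and no moment is required under $\P_\nu$.

\subsection{Changing the integrability condition on $F$}
Instead of $f,F\in L^2(\pi)$, suppose that $f\in L^1(\pi)$, that $F$ is
real valued with $P|F|<\infty$ and $F-PF=f-\langle\pi,f\rangle$ $\pi$-a.e.,
and that $D_0=F(X_1)-PF(X_0)$ is in $L^2(\P_\pi)$. Theorem \ref{theo:main}
remains true with $\sigma(f)^2=\E_\pi[D_0^2]$. Indeed, $Y$ is still
integrable, and $U=\E_\pi[D_0|X_0,A_1]$ and $V$ are still square
integrable. The only change is in \eqref{eq:un}, where
$2|s|\langle\pi,|F|\rangle$ is replaced by
$2\langle\pi,|\ee^{isPF}-1|\rangle$, which also tends to $0$.

When $E$ is Polish with its Borel $\sigma$-field, $X$ is aperiodic and
$f\in L^1(\pi)$, Theorem 2.1 in \cite{brz} says that such an $F$ exists if
and only if $\sqrt n\,(\cI_n(f,0)-\langle\pi,f\rangle)$ has a centered
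Gaussian limit under $\P_\pi$. In that setting, the conclusions of Theorem
\ref{theo:main} therefore hold for every square integrable $\beta$ as soon
as the plain average is asymptotically normal.

\end{document}
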